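\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\artanh}{artanh}

\title{Alpert multiwavelets of large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Mellin transform of every Alpert multiwavelet is an explicit rational function times a Christoffel--Darboux kernel. We then find the $L^2$ asymptotics of all $n$ multiwavelets as the multiplicity $n$ tends to infinity. There is a transition when the number of vanishing moments passes $\sqrt2\,n$. Below it the multiwavelets are exponentially close to Legendre polynomials, and at the transition the difference is governed by Painlev\'e II. Above it they concentrate on an explicit shrinking interval, and the last ones are described by Hermite functions. The first non-vanishing moment, known so far through a ratio of Gram determinants, is evaluated by factorials with a relative error that tends to zero uniformly over the whole family.
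\end{abstract}

\section{Introduction}

Alpert \cite{Alpert} introduced orthonormal bases of piecewise polynomials in order to obtain sparse representations of integral operators. For multiplicity $n$ the basis is generated by $n$ multiwavelets $f_1^n,\ldots,f_n^n$, where $f_k^n$ has $n+k-1$ vanishing moments. Geronimo and Marcell\'an \cite{GM} computed the matrices in the scaling relation, and Geronimo and Iliev \cite{GI} found a hypergeometric basis of the wavelet space which has fewer vanishing moments.

Alpert's own functions were treated by Geronimo, Iliev and Van Assche \cite{GIVA}. They expressed $f_n^n$ and $f_{n-1}^n$ through type I Legendre--Angelesco polynomials and computed the Mellin and Fourier transforms of these two functions. The other multiwavelets are given in \cite{GIVA} by Gram determinants of order up to about $n/2$, whose entries are ${}_4F_3$ series. Leurs and Van Assche \cite{LVA} extended the type I polynomials to Jacobi weights and found their limiting zero distribution, which covers $k=n$ and $k=n-1$. We know of no asymptotic result for the other values of $k$. Here we extend the Mellin transform formula of \cite{GIVA} to every $k$, and we evaluate the determinantal formulas asymptotically in the whole range $1\le k\le n$. The asymptotics are in the $L^2$ norm. Zeros, and pointwise behavior inside the interval, are not considered.

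Section~\ref{sec:Alpert} contains the definitions and the two statements that cover all $k$. The exact Mellin transform is in Section~\ref{sec:Mellin}. Sections \ref{sec:Szego}, \ref{sec:Hermite} and \ref{sec:Legendre} approximate the multiwavelets by means of Szeg\H{o} functions, Hermite functions and Legendre polynomials, respectively, and Section~\ref{sec:all} combines the three ranges.

\section{Alpert multiwavelets}\label{sec:Alpert}

For $1\le k\le n$ we always write
\[ m=n+k-1,\qquad r=n-k,\qquad N=n-\lfloor m/2\rfloor=\lfloor r/2\rfloor+1 . \]
The multiwavelets are the real functions on $[-1,1]$ such that
\begin{enumerate}
\item on $(0,1]$ the function $f_k^n$ is a polynomial of degree less than $n$;
\item $f_k^n(-x)=(-1)^mf_k^n(x)$;
\item $f_1^n,\ldots,f_n^n$ are orthonormal in $L^2(-1,1)$;
\item $f_k^n$ is orthogonal to $1,x,\ldots,x^{m-1}$.
\end{enumerate}
Let $L_m$ be the orthonormal Legendre polynomial on $[-1,1]$ and put
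\[ \gamma=\gamma_k^n=\int_{-1}^1 f_k^n(x)L_m(x)\,dx . \]
We will see that $\gamma\neq0$, and we fix the sign of $f_k^n$ by $\gamma>0$. The number $\gamma$ is the first non-vanishing moment of $f_k^n$ times the leading coefficient of $L_m$, which is asymptotic to $2^m/\sqrt\pi$. It therefore gives the size of the wavelet coefficients of a smooth function at fine scales. Also $\|f_k^n-L_m\|^2=2(1-\gamma)$.

\begin{theorem}\label{thm:gamma}
As $n\to\infty$ one has, uniformly for $1\le k\le n$,
\begin{equation}\label{gamma}
\gamma_k^n\sim\begin{cases}1,& m<\sqrt2\,n,\\[4pt]
\dfrac{\sqrt\pi\;m!}{2^m\,(m-n)!\,(m+n)!}\sqrt{\dfrac{(2n+m)!}{(2n-m-1)!}},& m>\sqrt2\,n .\end{cases}
\end{equation}
If $(m-\sqrt2\,n)/\sqrt n\to\tau\in[-\infty,\infty]$, then $\gamma_k^n\to\exp(-\sqrt2\,\tau_+^2)$, where $\tau_+=\max(\tau,0)$. Hence $\|f_k^n-L_m\|\to0$ if and only if $m\le\sqrt2\,n+o(\sqrt n)$.
\end{theorem}

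This evaluates the normalization in \cite[\S5]{GIVA}. Let $p_j,q_j$ be the two families of polynomials used there, and let $\Delta_i$ be the Gram determinant on $[0,1]$ of $p_i,\ldots,p_{n-1}$ if $m$ is odd, and of $q_i,\ldots,q_{n-1}$ if $m$ is even. With $l=\lfloor m/2\rfloor$ the formulas of \cite{GIVA} give
\[ \int_{-1}^1f_k^n(x)x^m\,dx=\frac{l!}{(m+1)_{l+1}}\sqrt{\frac{2\Delta_{l+1}}{\Delta_l}} . \]
So Theorem~\ref{thm:gamma} gives the strong asymptotics of all these ratios, whatever the order of the determinants.

The second statement locates the multiwavelets.

\begin{theorem}\label{thm:mass}
Let $n\to\infty$ and $m/n\to\mu\in[1,2]$. For every continuous $\varphi$ on $[-1,1]$,
\[ \int_{-1}^1\varphi(x)f_k^n(x)^2\,dx\to\frac1\pi\int_{-1}^1\frac{\varphi(T_\mu(y))}{\sqrt{1-y^2}}\,dy, \]
where $T_\mu(y)=y$ for $\mu\le\sqrt2$, and
\[ T_\mu(y)=\frac{\mu(4-\mu^2)^{3/2}\,y(1-y^2)}{2\mu^2-2(\mu^2-1)(4-\mu^2)y^2},\qquad \sqrt2<\mu\le2 . \]
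In the second case the support of the limit measure is the interval
\[ |x|\le\frac\mu4\left(\frac{4-\mu^2}{\mu^2-1}\right)^{3/2}. \]
\end{theorem}

Both statements follow from Theorems \ref{thm:Szego}, \ref{thm:Hermite} and \ref{thm:Legendre}, which give explicit $L^2$ approximations to $f_k^n$ itself. Below, $c$ and $C$ are positive constants that do not depend on $n$ and $k$ and may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\section{The Mellin transform}\label{sec:Mellin}

We normalize the Mellin transform so that
\[ \M\varphi(z)=\int_0^\infty\varphi(x)x^{z-1/2}\,dx,\qquad \int_0^\infty|\varphi(x)|^2\,dx=\frac1{2\pi}\int_{-\infty}^\infty|\M\varphi(it)|^2\,dt . \]
Let $g$ and $\Lambda_j$ be the restrictions of $\sqrt2f_k^n$ and $\sqrt2L_j$ to $(0,1]$, extended by zero. They have norm one. Put
\[ \lambda_j=j+\tfrac12,\qquad\lambda=\lambda_m,\qquad J=\{j:\ 0\le j<m,\ j\equiv m \bmod 2\}, \]
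and let $e_j=\mathbf 1_{\{j<n\}}-\mathbf 1_{\{j\in J\}}$ for $j\geq 0$. These numbers change sign at most once:
\begin{equation}\label{signs}
e_j\ge0\ \text{ if }\lambda_j<n,\qquad e_j\le0\ \text{ if }\lambda_j>n .
\end{equation}
Furthermore
\begin{equation}\label{sums}
\sum_je_j=N,\qquad\sum_je_j\lambda_j=\frac{2n^2-m(m-1)}4 .
\end{equation}
The second sum is the source of the transition at $m=\sqrt2\,n$. Define
\[ W(z)=\frac{\prod_{j\in J}(z-\lambda_j)}{\prod_{j<n}(z+\lambda_j)},\qquad w(t)=|W(it)|^2=\prod_j(t^2+\lambda_j^2)^{-e_j}, \]
and $\langle F_1,F_2\rangle_w=\frac1{2\pi}\int_{-\infty}^\infty F_1(it)\overline{F_2(it)}\,w(t)\,dt$. Polynomials of degree less than $N$ have finite norm. Let $K$ be their Christoffel--Darboux kernel at $\lambda$, that is, $\deg K<N$ and $\langle R,K\rangle_w=R(\lambda)$ whenever $\deg R<N$.

\begin{proposition}\label{prop:kernel}
For all $1\le k\le n$,
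\begin{equation}\label{exact}
\M g(z)=\frac{W(z)K(z)}{\sqrt{K(\lambda)}},\qquad \gamma=\sqrt{2\lambda K(\lambda)}\,\prod_j(\lambda+\lambda_j)^{-e_j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the space of polynomials of degree less than $n$ on $(0,1]$ which are orthogonal to $x^j$ for all $j\in J$. The transform of $x^j$ on $(0,1]$ is $1/(z+\lambda_j)$, and $\int_0^1\varphi(x)x^j\,dx=\M\varphi(\lambda_j)$. Hence $\M\mathcal U=\{WR:\deg R<N\}$, and $\dim\mathcal U=N$.

The restrictions of the $N$ functions $\sqrt2f_k^n,\sqrt2f_{k+2}^n,\ldots$ are therefore an orthonormal basis of $\mathcal U$. All but the first are orthogonal to $x^m$, so the projection of $x^m$ on $\mathcal U$ is $\langle x^m,g\rangle g$. On the other hand, $\M\varphi=WR$ gives $\langle\varphi,x^m\rangle=W(\lambda)R(\lambda)$, so this projection has transform $W(\lambda)WK$. Since $W(\lambda)>0$ and $\|K\|_w^2=K(\lambda)>0$, the first formula follows.

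By comparing poles, zeros and the value $\Lambda_m(1)=\sqrt{2\lambda}$ we get the familiar M\"untz--Legendre formula (cf.\ \cite{BEZ})
\[ \M\Lambda_m(z)=\frac{\sqrt{2\lambda}}{z+\lambda}\prod_{j\in J}\frac{z-\lambda_j}{z+\lambda_j}. \]
Now use $\gamma=\M g(\lambda)/\M\Lambda_m(\lambda)$.
\end{proof}

For $k=n$ and $k=n-1$ the kernel is constant, and we recover the two Mellin transforms of \cite{GIVA}.

\section{Alpert multiwavelets and Szeg\H{o} functions}\label{sec:Szego}

Throughout this section $m(m-1)>2n^2$ and $N$ is large. Nothing is assumed about the ratio $N/n$.

Strong asymptotics for varying weights have been studied extensively, see \cite{Totik,MM,DY}. We need uniformity both when the interval of oscillation is much longer than $n$ and when it is much shorter, and we give a direct proof. It uses Szeg\H{o}'s classical approximation, which is corrected to a polynomial by H\"ormander's $\dbar$-estimate. This last idea is borrowed from the work of Hedenmalm and Wennman \cite{HW} on planar orthogonal polynomials.

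\subsection{The endpoint}

For $b>0$ put
\[ \omega(x)=\sqrt{b^2+x^2},\quad \omega_j=\omega(\lambda_j),\quad A=\omega(n),\quad B=\omega(\lambda),\quad a=\frac{bn}A,\quad\kappa=\frac{A-b}{A+b}. \]
Then $\kappa$ decreases from $1$ to $0$ as $b$ increases, and
\begin{equation}\label{kappa}
b=\frac{n(1-\kappa)}{2\sqrt\kappa},\qquad A=\frac{n(1+\kappa)}{2\sqrt\kappa},\qquad a=\frac{n(1-\kappa)}{1+\kappa}.
\end{equation}
Let $\kappa_0=\lambda^2/(2n^2)-1\in(0,1)$, and note that $n(1-\kappa_0)\asymp2n-\lambda\asymp N$.

If $\varphi(0)=0$ and $\varphi'$ is positive and decreasing on $[0,\infty)$, then
\begin{equation}\label{midpoint}
\sum_je_j\varphi(\lambda_j)=\int_0^n\varphi(x)\,dx-\frac12\int_0^\lambda\varphi(x)\,dx+\frac12\varphi(\lambda)+O(\varphi'(0)).
\end{equation}
To see this, use the midpoint rule with mesh $1$ for the sum over $j<n$ and with mesh $2$ for the sum over $J$. The error on a cell is at most a constant times the decrease of $\varphi'$ across it. The pieces next to $0$ contribute $O(\varphi'(0))$, and the integral over the uncovered interval $[\lambda-1,\lambda]$ is $\varphi(\lambda)+O(\varphi'(0))$.

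The next number plays the role of the Mhaskar--Rakhmanov--Saff number of $w$.

\begin{proposition}\label{prop:b}
There is exactly one $b>0$ with
\begin{equation}\label{MRS}
\sum_je_j\lambda_j/\omega_j=0 .
\end{equation}
For this $b$ one has $|\kappa-\kappa_0|\le C/n$, $a\asymp N$ and $a<b\le CN^2$.
\end{proposition}

\begin{proof}
By \eqref{signs} and \eqref{sums}, the function $b\mapsto A\sum e_j\lambda_j/\omega_j$ decreases strictly from $nN$ to a negative limit. This gives existence and uniqueness.

For every $b$ we have $(2A-b)^2-B^2=2n^2(\kappa-\kappa_0)$ and $A\le2A-b+B\le4A$. Hence
\begin{equation}\label{H}
2A-B-b=2\delta\, n^2(\kappa-\kappa_0)/A\qquad\text{with }\tfrac14\le\delta\le1 .
\end{equation}
Formula \eqref{midpoint} for $\varphi(x)=bx/\omega(x)$ gives
\[ b\sum_je_j\lambda_j/\omega_j=\tfrac b2(2A-B-b)+O(a+1)=\delta\, an(\kappa-\kappa_0)+O(a+1). \]
So there is a constant $C_0$ such that the sum is non-zero and has the sign of $\kappa-\kappa_0$ whenever $a\ge1$ and $|\kappa-\kappa_0|\ge C_0/n$. For large $N$ this applies to $\kappa=\kappa_0+C_0/n$. The root thus has a smaller $\kappa$, hence it has $a\ge1$, and hence $|\kappa-\kappa_0|<C_0/n$. Now \eqref{kappa} gives $a\asymp N$.

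Finally $0\le x-bx/\omega(x)\le x^3/(2b^2)$, so \eqref{sums} and \eqref{MRS} give $1/4\le Cn^4/b^2$. If $b\ge n$, then $n\le\sqrt2\,a$ and $b\le Ca^2$. If $b<n$, then $b\le\sqrt2\,a$.
\end{proof}

\subsection{The Szeg\H{o} function}

From now on $b$ is the root of \eqref{MRS}. We use the variables
\[ z(u)=\frac b2\Bigl(u-\frac1u\Bigr),\qquad y(u)=\frac ba\,\frac{u^2-1}{u^2+1}. \]
The first maps $|u|>1$ conformally onto the complement of the segment $[-ib,ib]$, and $\Re y>0$ there. The substitution $u\mapsto-1/u$ fixes $z$ and changes the sign of $y$. Let $u_j=(\lambda_j+\omega_j)/b$, so that $z(u_j)=\lambda_j$, and let $y_j=y(u_j)=b\lambda_j/(a\omega_j)$. Then $y_j<1$ for $j<n$, $1<y_j<2$ for $n\le j\le m$, and $\sum e_jy_j=0$. Define
\[ \Phi(u)=\prod_jz(uu_j)^{e_j},\qquad S(u)=\sqrt{\frac{u_m^2-1}b}\;\frac{\sqrt{1+ay/b}}{uu_m-1},\qquad E=\Phi S, \]
with the principal square root. When we regard these as functions of $z$, we take $|u|\ge1$. Off the segment they are analytic and have no zeros. At infinity $\Phi$ behaves like a multiple of $z^N$ and $S$ like a multiple of $1/z$. From $z(e^\psi)=b\sinh\psi$ one finds
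\begin{equation}\label{Theta}
\Phi(u)\Phi(-1/u)=\prod_j(z^2-\lambda_j^2)^{e_j},\qquad \frac{\Phi(-1/u)}{\Phi(u)}=\Theta(y):=\prod_j\Bigl(\frac{y-y_j}{y+y_j}\Bigr)^{e_j}.
\end{equation}

For $u=e^{i\theta}$ put $t=b\sin\theta$ and $v=b\cos\theta$. Then $z=it$ and $z(uu_j)=(\lambda_jv+it\omega_j)/b$, so that
\begin{equation}\label{arg}
|\Phi|^2w=1,\qquad\frac d{dt}\arg\Phi=\sum_j\frac{e_j\lambda_j\omega_j}{v(t^2+\lambda_j^2)}=v\sum_j\frac{e_j\lambda_j}{\omega_j(t^2+\lambda_j^2)},
\end{equation}
where the last step uses \eqref{MRS}. Since $du/dz=(1+ay/b)/b$, we have
\begin{equation}\label{Poisson}
|S|^2\,|dz|=\frac{u_m^2-1}{|uu_m-1|^2}\,|du| .
\end{equation}
On the unit circle, $|S|^2|dz|/(2\pi)$ is therefore the Poisson measure of the point $u_m$,
\[ d\varpi=\frac{\lambda\,d\theta}{2\pi(B-b\cos\theta)} . \]

\begin{proposition}\label{prop:Phi}
The following estimates hold.
\begin{enumerate}
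\item[(a)] If $0\le\Re y\le1/8$, then $|\Theta(y)|\le\exp\bigl(-ca\Re y/(1+|y|^2)^2\bigr)$.
\item[(b)] If $z=it$ with $t$ real and $|t|>b$, then $y>b/a>1$ and $|\Phi|^2w\le\exp(-ca/y^3)$.
\item[(c)] The function $\log|\Phi|$ is subharmonic in the whole $z$-plane, and its oscillation on any disc of radius $N^{-2}$ is at most $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $j\not\equiv m\bmod 2$ and $\lambda_j\le a/2$, then $e_j=1$ and $\lambda_j/(\sqrt2a)\le y_j\le1/2$. The sum of these $y_j$ is at least $ca$. Consequently, if $\varphi(s)$ is decreasing for $s\ge1/2$ and $\varphi(s)-\varphi(1)\ge\delta>0$ for $s\le1/2$, then \eqref{signs} gives
\begin{equation}\label{signtrick}
\sum_je_jy_j\varphi(y_j)=\sum_je_jy_j\bigl(\varphi(y_j)-\varphi(1)\bigr)\ge ca\delta .
\end{equation}

(a) Let $\xi=\Re y>0$, $x(s)=2s\xi/(s^2+|y|^2)$ and $\varphi(s)=s^{-1}\artanh x(s)$. The sum in \eqref{signtrick} is then $-\log|\Theta(y)|$. For $s>\xi$ we have
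\[ \frac{sx'}x=1-\frac{2s^2}{s^2+|y|^2}\le1-x^2, \]
so $s^2\varphi'\le x-\artanh x<0$. With $Q=1+|y|^2$ and $s\le1/2$,
\[ \varphi(s)-\varphi(1)\ge\frac{2\xi}{Q-3/4}-\frac{2\xi}Q-\Bigl(\frac{2\xi}Q\Bigr)^3\ge\frac\xi{Q^2}, \]
and \eqref{signtrick} applies.

(b) Here $u$ is imaginary, so $y>b/a>y_j$ for all $j$. By \eqref{Theta}, $|\Phi|^2w=1/\Theta(y)$. For $\varphi(s)=-2s^{-1}\artanh(s/y)$ the sum in \eqref{signtrick} is $\log\Theta(y)$. The power series of $\varphi$ shows that it decreases on $(0,y)$ and that $\delta=1/(2y^3)$ is admissible.

(c) The function $\log|\Phi|$ is continuous, harmonic off the segment, and symmetric in the imaginary axis. The jump of its normal derivative and \eqref{arg} show that it equals $\int_{-b}^b\log|z-it|\,\nu(t)\,dt$ plus a constant, where
\[ \nu(t)=\frac{\sqrt{b^2-t^2}}\pi\sum_j\frac{e_j\lambda_j}{\omega_j}\,\frac{n^2-\lambda_j^2}{(t^2+\lambda_j^2)(t^2+n^2)},\qquad\int_{-b}^b\nu(t)\,dt=N . \]
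Here we subtracted a multiple of \eqref{MRS}. By \eqref{signs} each term is non-negative and decreases in $|t|$, and its value at $1$ is at least $c$ times its value at $0$. Hence $0\le\nu\le C\nu(1)\le CN$. Splitting the integral at $|z-it|=1$, we see that the oscillation on a disc of small radius $\rho$ is at most $CN\rho\log(1/\rho)$.
\end{proof}

\subsection{An elementary approximation}

Define $G(it)=0$ for $|t|\ge b$, and
\[ G(it)=E(e^{i\theta})+E(-e^{-i\theta}),\qquad t=b\sin\theta,\quad|\theta|<\pi/2 . \]

\begin{theorem}\label{thm:Szego}
As $n-k\to\infty$ one has, uniformly in the range $m(m-1)>2n^2$,
\[ \int_{-\infty}^\infty|\M g(it)-W(it)G(it)|^2\,dt\to0,\qquad K(\lambda)\sim E(u_m)^2 . \]
\end{theorem}

\begin{proof}
If $\deg R<N$, then $R/E$ is analytic for $|u|>1$, including infinity, and continuous up to the circle. Since $\overline\Phi w=1/\Phi$ on the circle,
\begin{equation}\label{reproduce}
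\langle R,G\rangle_w=\int\frac RE\,d\varpi=\frac{R(\lambda)}{E(u_m)} .
\end{equation}
So $K/E(u_m)$ is the orthogonal projection of $G$ on the polynomials of degree less than $N$. Also $\|G\|_w\le\sqrt2$. It is enough to find one such polynomial with
\begin{equation}\label{goal}
\|R-G\|_w\to0,\qquad R(\lambda)/E(u_m)\to1 .
\end{equation}
Indeed, then $\|K/E(u_m)-G\|_w\to0$, and $\|G\|_w\to1$ by \eqref{reproduce}. The theorem follows from $\|K\|_w^2=K(\lambda)$ and \eqref{exact}.

\emph{Step 1: a smooth extension.} Fix a smooth function $\chi$ with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $h(y)=(1+a^{-1/10}y)^{-p}$, where $p$ is a fixed integer to be chosen later. For $|u|\ge1$ put
\[ F(z)=\chi(a^{-1/5}|y|)\Bigl[E(u)h(y)+\chi(16\Re y)\,E(-1/u)h(-y)\Bigr]. \]
The singularities of $E(-1/u)h(-y)$ at finite $y$ have $\Re y>1$, so the second cutoff removes them. Near an interior point of the segment that cutoff equals one and the expression is invariant under $u\mapsto-1/u$. Near $\pm ib$ the first cutoff vanishes. Thus $F$ is smooth on $\mathbb C$, and $zF/\Phi$ is a smooth function of $1/z$ at infinity.

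We check that $F$ has the two properties \eqref{goal}. First, $F(\lambda)/E(u_m)=h(y_m)\to1$. The contribution of the segment to $\|F-G\|_w^2$ is at most
\[ 2\int\bigl|\chi(a^{-1/5}|y|)h(y)-1\bigr|^2\,d\varpi . \]
Under $\varpi$ the variable $y/i$ has the Cauchy distribution with scale $y_m\in(1,2)$, so this tends to zero. On the rest of the imaginary axis $|F|\le|\Phi S|$, and $F=0$ unless $y\le2a^{1/5}$. By \eqref{Poisson}, $\int_{|t|>b}|S|^2\,dt\le2$. Proposition~\ref{prop:Phi}(b) bounds this contribution by $\exp(-ca^{2/5})$.

\emph{Step 2: $F$ is almost analytic.} We claim that for $|y|\le2a^{1/5}$
\begin{equation}\label{crude}
(1+|z|)^2\Bigl|\frac{dy}{dz}\Bigr|\le N^C,\qquad(1+|z|)|S(u)|\le N^C,\qquad(1+|z|)|S(-1/u)|\le N^C,
\end{equation}
the last bound under the extra condition $\Re y\le1/8$. Write $u=e^\psi$. The first bound follows from $dy/dz=1/(a\cosh^3\psi)$, $|z/\cosh\psi|=a|y|$ and $|\cosh\psi|^{-2}\le1+|y|^2$. The second follows from $b\le CN^2$ and
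\[ |z|\le b|u|,\qquad|uu_m-1|\ge|u|(u_m-1),\qquad\frac{u_m+1}{u_m-1}\le1+2b . \]
If $\Re y\le1/8$, then $\tanh\log|u|\le\Re\tanh\psi\le\frac18\tanh\log u_m$. Hence $|u|\le\min(2,\sqrt{u_m})$ and $|u_m/u+1|\ge(u_m-1)/4$, which gives the third bound.

Only derivatives of the cutoffs contribute to $\dbar F$. Where the first cutoff varies, $|h(\pm y)|\le2a^{-p/10}$. Where the second one varies and the first is non-zero, $|\Theta|\le\exp(-ca^{1/5})$ by Proposition~\ref{prop:Phi}(a). Moreover $|h(y)|\le1$, and on the support of the second cutoff $|\Theta|\le1$ and $|h(-y)|\le2$. Therefore, for large $N$,
\begin{equation}\label{dbarF}
|\dbar F|\le\frac{\eta\,|\Phi|}{(1+|z|)^3},\qquad\eta=N^{C-p/10},
\end{equation}
with $C$ independent of $p$.

\emph{Step 3: the correction.} H\"ormander's theorem \cite[Theorem 4.2.6]{Hor} states that, for $\varphi$ subharmonic on $\mathbb C$, the equation $\dbar V=H$ has a solution with
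\[ \iint\frac{|V|^2e^{-\varphi}}{1+|z|^2}\le\iint|H|^2e^{-\varphi}(1+|z|^2), \]
whenever the area integral on the right is finite. Take $\varphi=2\log|\Phi|$ and $H=\dbar F$. The right side is at most $C\eta^2$. The function $R=F-V$ is entire and $|R|^2(1+|z|)^{-2N-2}$ is integrable, so $R$ is a polynomial of degree less than $N$.

For a disc $D$ with center $z$ and radius $\rho$, the Cauchy--Pompeiu formula gives
\[ |V(z)|\le C\rho^{-1}\|V\|_{L^2(D)}+C\rho\sup_D|\dbar V| . \]
For $|z|\le2b$ we use this with $\rho=N^{-2}$ and Proposition~\ref{prop:Phi}(c). For $|z|>2b$ we apply it, with $\rho=1/(2b)$, to $zV/\Phi$ as a function of $\zeta=1/z$. On $|\zeta|<1/b$ this function has $L^2$ norm at most $C\eta$, and its $\bar\zeta$-derivative is at most $\eta$ in modulus by \eqref{dbarF}. In both cases
\[ |F(z)-R(z)|\le\frac{N^C\eta\,|\Phi|}{1+|z|}\le\frac{|\Phi|}{N(1+|z|)}, \]
once $p$ has been chosen large enough. Since $|\Phi|^2w\le1$ on the imaginary axis, $\|F-R\|_w\to0$. Since $\lambda S(u_m)=\sqrt{\lambda b/(2B)}\ge c$, also $|F(\lambda)-R(\lambda)|/E(u_m)\to0$. With Step 1 this proves \eqref{goal}.
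\end{proof}

\subsection{The first non-vanishing moment}

For $\sqrt2\le\mu<2$ define
\[ I(\mu)=\mu\log\frac{2(\mu^2-1)}{\mu\sqrt{4-\mu^2}}-\log\frac{(\mu-1)(2+\mu)}{(\mu+1)(2-\mu)} . \]

\begin{proposition}\label{prop:rate}
As $n-k\to\infty$ one has $\gamma\sim e^{-nI(\lambda/n)}$, uniformly for $m(m-1)>2n^2$.
\end{proposition}

\begin{proof}
Let
\[ \varphi(x)=\log\frac{\lambda\omega(x)+xB}{b(\lambda+x)},\qquad\text{so that}\qquad\varphi'(x)=\frac\lambda{\omega(\omega+B)},\qquad b\frac{\partial\varphi}{\partial b}=-\frac{\lambda x}{B\omega}. \]
We have $\varphi(0)=0$, $\varphi'(0)\le1/b$ and $\sqrt{2\lambda}\,S(u_m)=\sqrt{b/B}=e^{-\varphi(\lambda)/2}$. By \eqref{exact}, Theorem~\ref{thm:Szego} and \eqref{midpoint},
\[ \log\gamma=\sum_je_j\varphi(\lambda_j)-\frac12\varphi(\lambda)+o(1)=\mathcal I+o(1), \]
where, after an integration by parts,
\[ \mathcal I=\int_0^n\varphi\,dx-\frac12\int_0^\lambda\varphi\,dx=n\varphi(n)+\frac\lambda2\log\frac{2b(b+B)}{(A+B)^2}. \]
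Now let $b$ vary. We have $b\,d\mathcal I/db=-\lambda(2A-B-b)/(2B)$, so \eqref{kappa} and \eqref{H} give $|d\mathcal I/d\kappa|\le Cn|\kappa-\kappa_0|/(1-\kappa)$. By Proposition~\ref{prop:b}, replacing $\kappa$ by $\kappa_0$ changes $\mathcal I$ by $O(1/N)$. At $\kappa=\kappa_0$ we have $B=2A-b$, and with $\mu=\lambda/n$
\begin{equation}\label{ratios}
b:A:B=(4-\mu^2):\mu^2:(3\mu^2-4).
\end{equation}
Since $\mu^3+3\mu^2-4=(\mu-1)(\mu+2)^2$, substitution gives $\mathcal I=-nI(\mu)$.
\end{proof}

\section{Alpert multiwavelets and Hermite functions}\label{sec:Hermite}

When $r=n-k$ is fixed, the multiwavelets live on the scale $n^{-3/2}$, which is known from the type II Jacobi--Angelesco polynomials near the common endpoint \cite{DK}. The limit is simplest for the Fourier transform $\hat f(\xi)=\int f(x)e^{ix\xi}\,dx$. Let $h_r(x)=(2^rr!\sqrt\pi)^{-1/2}H_r(x)e^{-x^2/2}$ be the Hermite function. We use the fact, going back to Bump and Ng \cite{BN}, that Mellin transforms of Hermite functions are gamma functions times orthogonal polynomials.

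\begin{theorem}\label{thm:Hermite}
Fix $r\ge0$ and let $\sigma_n=\sqrt2\,n^{3/2}$. As $n\to\infty$,
\[ i^{-m}\sqrt{\frac{\sigma_n}{2\pi}}\;\hat f^{\,n}_{n-r}(\sigma_n\xi)\to\frac1\xi\,h_r\Bigl(\frac1\xi\Bigr)\qquad\text{in }L^2(\mathbb R), \]
and \eqref{gamma} holds for $k=n-r$.
\end{theorem}

\begin{proof}
Write $m=2l+\epsilon$ with $\epsilon\in\{0,1\}$, and $d=N-1$. Then $r=2d+1-\epsilon$ and $l=n-1-d$. The function $U(x)=i^{-\epsilon}\pi^{-1/2}x^{-1}\hat f^{\,n}_{n-r}(1/x)$ on $(0,\infty)$ is the unitary cosine or sine transform of $g$, followed by an inversion. The standard Mellin multiplier of that transform gives, for imaginary $z$,
\[ \M U(z)=2^{-z}\frac{\Gamma(\frac14+\frac\epsilon2-\frac z2)}{\Gamma(\frac14+\frac\epsilon2+\frac z2)}\,\M g(z)=\frac{\widetilde W(z)K(z)}{\sqrt{K(\lambda)}}, \]
where, by the duplication formula,
\[ \widetilde W(z)=\frac{(-2)^l\,\Gamma(\frac{\lambda-z}2)}{\sqrt{2\pi}\,\Gamma(n+\frac12+z)}\,\Gamma\Bigl(\frac34-\frac\epsilon2+\frac z2\Bigr). \]
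Let $c_n$ be the value of the fraction at $z=0$. Then $|c_n|\sim2^ln^{-r/2-3/4}/\sqrt{2\pi}$, and pointwise
\[ n^{3z/2}\widetilde W(z)/c_n\to\Gamma(\tfrac34-\tfrac\epsilon2+\tfrac z2). \]
In $w(t)/w(0)=\prod(1+t^2/\lambda_j^2)^{-e_j}$ every factor of the numerator is at most every factor of the denominator, by \eqref{signs}. Keeping the $N$ factors of the denominator with the smallest $j$ gives $w(t)/w(0)\le(1+t^2/(2N)^2)^{-N}$. By dominated convergence the last limit holds in $L^2(i\mathbb R)$, even after multiplication by $z^j$ with $j\le d$.

Hence the monic orthogonal polynomials $\pi_0,\ldots,\pi_d$ for $w/c_n^2$, and their norms, converge to those for the weight $|\Gamma(\frac34-\frac\epsilon2+\frac{it}2)|^2$. Since $\lambda\to\infty$, the term $j=d$ dominates in $K=\sum_j\overline{\pi_j(\lambda)}\,\pi_j/\|\pi_j\|_w^2$.

The transform of $x^{1-\epsilon+2j}e^{-x^2}$ is $\Gamma(\frac34-\frac\epsilon2+\frac z2)$ times a polynomial of degree $j$ with leading coefficient $2^{-j-1}$. So this gamma function times the limit of $\pi_d$ is the transform of $2^{d+1-3r/2}H_r(\sqrt2x)e^{-x^2}$, whose squared norm on $(0,\infty)$ is $4^{d+1-r}r!\sqrt{\pi/8}$. It follows that
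\[ (-1)^ln^{-3/4}U(n^{-3/2}x)\to2^{3/4}h_r(\sqrt2x)\qquad\text{in }L^2(0,\infty). \]
With the parity of $f_{n-r}^n$ this is the first assertion. It also follows that
\[ \sqrt{K(\lambda)}\sim\frac{\lambda^d}{|c_n|\,2^{d+1-r}\sqrt{r!}\,(\pi/8)^{1/4}} . \]
The $m$th moment of $f_k^n$ is $\sqrt2\,W(\lambda)\sqrt{K(\lambda)}$, and $W(\lambda)=2^l\,l!\,m!/(m+n)!$. Therefore
\[ \gamma\sim2^{m+r}\Bigl(\frac8\pi\Bigr)^{1/4}n^{r/2-1/4}\frac{n!\,m!}{(m+n)!\sqrt{r!}} . \]
This agrees with \eqref{gamma}, because Stirling's formula gives
\[ \frac{\sqrt\pi\,\sqrt{(4n-1-r)!}}{2^m\,(n-1-r)!}\sim2^{m+r}\Bigl(\frac8\pi\Bigr)^{1/4}n^{r/2-1/4}\,n! . \qedhere \]
\end{proof}

\section{Alpert multiwavelets and Legendre polynomials}\label{sec:Legendre}

At $m=\sqrt2\,n$ the gap $|t|>b$ of Section~\ref{sec:Szego} closes. For Toeplitz determinants a closing gap leads to Painlev\'e II \cite{BDJ}, and the same happens here. We derive this from the matrices of the scaling relation.

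\subsection{The scaling relation}

Let $\ell_j$ be the orthonormal Legendre polynomials on $[0,1]$ and $C_{i,j}=\int_0^1\Lambda_i\ell_j\,dx$. These numbers vanish for $j>i$. For $j\le i$, Geronimo and Marcell\'an \cite[Theorem 2]{GM} proved that
\[ C_{i,j}=\frac{\sqrt{(2i+1)(2j+1)}\,(i+j)!}{2^j(2j+1)!\,(i-j)!}\;{}_2F_1\Bigl({j-i,\ i+j+1\atop2j+2};\frac12\Bigr), \]
and noted that this is a multiple of the Jacobi value $P_{i-j}^{(2j+1,-1)}(0)$. Now $2^dP_d^{(\alpha,\beta)}(0)$ is the coefficient of $\zeta^d$ in $(1+\zeta)^{d+\alpha}(1-\zeta)^{d+\beta}$. Hence, for $0<\rho<1$,
\begin{equation}\label{contour}
C_{i,j}=\frac{\sqrt{(2i+1)(2j+1)}}{i+j+1}\int_{|\zeta|=\rho}\Bigl(\frac{1-\zeta^2}{2\zeta}\Bigr)^i\Bigl(\frac{\zeta(1+\zeta)}{1-\zeta}\Bigr)^j\,\frac{1+\zeta}{1-\zeta}\,\frac{|d\zeta|}{2\pi\rho}.
\end{equation}

\begin{proposition}\label{prop:Airy}
Fix $s_0\in\mathbb R$. Let $n\le j\le i\le2n$ and $x=2^{5/6}(\sqrt2j-i)n^{-1/3}\ge s_0$. Then, with constants depending on $s_0$,
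\[ |C_{i,j}|\le Cn^{-1/3}\exp(-cx_+^{3/2}). \]
If $n\to\infty$, $j/n\to1$ and $x$ stays bounded, then $n^{1/3}C_{i,j}=2^{19/12}\Ai(x)+o(1)$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Put $\Delta=\sqrt2j-i$ and $\zeta=(\sqrt2-1)e^v$, and write the product of the two powers in \eqref{contour} as $e^{\Psi}$ with
\[ \Psi=j\bigl(\sqrt2\alpha(v)+\beta(v)\bigr)-\Delta\,\alpha(v). \]
Here $\alpha(v)=\log(\cosh v-\sqrt2\sinh v)$, $\beta(0)=0$ and $\beta'=1+e^{-\alpha}$. Hence
\[ \alpha=-\sqrt2v+O(v^2),\qquad\sqrt2\alpha+\beta=-v^3/6+O(v^4). \]

Take $\rho=(\sqrt2-1)e^{-\sigma}$ with $\sigma=\max(Ln^{-1/3},\delta\sqrt{\Delta_+/n})\le1$, where $L$ is large and $\delta$ is small, and let $\theta=\arg\zeta$. On the circle $\Re\Psi$ is a concave function of $\cos\theta$. Its slope at $\cos\theta=1$ is
\[ \rho j\Bigl(\frac{\sqrt2+1}{(1+\rho)^2}-\frac{\sqrt2-1}{(1-\rho)^2}\Bigr)+\rho\Delta\Bigl(\frac1{(1-\rho)^2}-\frac1{(1+\rho)^2}\Bigr). \]
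The first bracket vanishes at $\sigma=0$ and is at least $c\sigma$, and $\Delta\ge-Cn^{1/3}$. So for large $L$ the slope is at least $cn\sigma$, and
\[ \Re\Psi\le Cn\sigma^3-\Delta\,\alpha(-\sigma)-cn\sigma\theta^2 . \]
Since $\sigma\le\alpha(-\sigma)\le\sqrt2\sigma$, for small $\delta$ this is at most $C-c\Delta_+^{3/2}n^{-1/2}-cn^{2/3}\theta^2$. Integration gives the bound.

For bounded $x$ we may take $\sigma=Ln^{-1/3}$. With $v=(2/n)^{1/3}\tau$ we get $\Psi=-\tau^3/3+x\tau+o(1)$ on a vertical line in the left half-plane. By dominated convergence the integral in \eqref{contour} is $(1+\sqrt2)(2/n)^{1/3}(\Ai(x)+o(1))$. The factor in front tends to $2^{5/4}/(1+\sqrt2)$.
\end{proof}

\subsection{The transition}

Let $q$ be the Hastings--McLeod solution of $q''=sq+2q^3$, with $q(s)\sim\Ai(s)$ as $s\to+\infty$. Let $\mathsf B_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(s+x+x')$, and let $\mathsf a_s(x)=\Ai(s+x)$. It is known that $\|\mathsf B_s\|<1$ and
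\begin{equation}\label{TW}
\langle\mathsf a_s,(1-\mathsf B_s^2)^{-1}\mathsf a_s\rangle=\int_s^\infty q^2\,dx,\qquad
1-\int_0^\infty(1+\mathsf B_s)^{-1}\mathsf a_s\,dx=\exp\Bigl(-\int_s^\infty q\,dx\Bigr).
\end{equation}
The first identity is the logarithmic derivative of the Tracy--Widom formula $\det(1-\mathsf B_s^2)=\exp(-\int_s^\infty(x-s)q^2\,dx)$ \cite{TW}. In the second, both sides equal $\det(1-\mathsf B_s)/\det(1+\mathsf B_s)$ by Ferrari and Spohn \cite[\S\S2--3]{FS}.

\begin{theorem}\label{thm:Legendre}
Fix $s_0\in\mathbb R$ and let $s=2^{5/6}(\sqrt2\,n-m)n^{-1/3}\ge s_0$. Then, with constants depending on $s_0$,
\[ \|f_k^n-L_m\|^2\le Cn^{-1/3}\exp(-cs_+^{3/2}). \]
Moreover, uniformly for $s\ge s_0$ as $n\to\infty$,
\[ n^{1/3}\|f_k^n-L_m\|^2=2^{11/6}\int_s^\infty q^2\,dx+o(1),\qquad\frac{f_k^n(1)}{L_m(1)}=\exp\Bigl(-\int_s^\infty q\,dx\Bigr)+o(1). \]
\end{theorem}

\begin{proof}
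Consider the matrix $\mathbf C=(C_{i,j})_{i\in J,\,j\ge n}$ and the vector $\mathbf c=(C_{m,j})_{j\ge n}$. Put $\delta_1=2^{11/6}n^{-1/3}$ and $\delta_2=2^{4/3}n^{-1/3}$. Then $\sqrt{\delta_1\delta_2}=2^{19/12}n^{-1/3}$, and the variable in Proposition~\ref{prop:Airy} is
\[ x=s+\delta_1(m-i)/2+\delta_2(j-n). \]
Identify the unit vectors with indices $i=m-2-2\nu$ and $j=n+\nu$ with the normalized indicator functions of $[\nu\delta_1,(\nu+1)\delta_1)$ and $[\nu\delta_2,(\nu+1)\delta_2)$, respectively.

It suffices to consider sequences along which $s$ has a limit $s_*\in[s_0,\infty]$. By Proposition~\ref{prop:Airy} and dominated convergence, $\mathbf C\to\mathsf B_{s_*}$ in Hilbert--Schmidt norm and $\mathbf c/\sqrt{\delta_1}\to\mathsf a_{s_*}$ in $L^2$. Both limits are zero if $s_*=\infty$. In particular $\|\mathbf C\|\le1-c$ for large $n$, uniformly for $s\ge s_0$.

Let $\mathbf y=(1-\mathbf C^T\mathbf C)^{-1}\mathbf c$. By the proof of Proposition~\ref{prop:kernel}, $\gamma g$ is the projection of $\Lambda_m$ on $\mathcal U$, which is the orthogonal complement of the $\ell_j$ with $j\ge n$ and the $\Lambda_i$ with $i\in J$. Hence
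\begin{equation}\label{projection}
\gamma g=\Lambda_m-\sum_{j\ge n}\mathbf y_j\ell_j+\sum_{i\in J}(\mathbf{Cy})_i\Lambda_i,
\end{equation}
because the right side is orthogonal to all these functions. The inner product with $\Lambda_m$ gives $1-\gamma^2=\langle\mathbf c,\mathbf y\rangle$. This is at most $C\|\mathbf c\|^2\le Cn^{-1/3}\exp(-cs_+^{3/2})$, and by \eqref{TW} it equals $\delta_1(\int_s^\infty q^2\,dx+o(1))$. Since $\|f_k^n-L_m\|^2=2(1-\gamma^2)/(1+\gamma)$, both statements about the norm follow.

Finally, $\mathbf y/\sqrt{\delta_1}\to Q=(1-\mathsf B_{s_*}^2)^{-1}\mathsf a_{s_*}$ and $\mathbf{Cy}/\sqrt{\delta_1}\to\mathsf B_{s_*}Q$ in $L^2$. The identity $\mathbf y=\mathbf c+\mathbf C^T\mathbf{Cy}$, Cauchy--Schwarz and Proposition~\ref{prop:Airy} bound both step functions by $Ce^{-x}$, so they also converge in $L^1$. Evaluate \eqref{projection} at $1$, using $\ell_j(1)=\Lambda_j(1)=\sqrt{2j+1}$ and $\delta_1/\delta_2=\sqrt2$. We find
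\[ \frac{g(1)}{\Lambda_m(1)}\to1-\int_0^\infty(Q-\mathsf B_{s_*}Q)\,dx, \]
and \eqref{TW} completes the proof.
\end{proof}

\section{The whole range}\label{sec:all}

Every sequence of pairs $(n,k)$ with $n\to\infty$ has a subsequence of one of three kinds:
\begin{enumerate}
\item[(i)] $m(m-1)\le2n^2$, so that $m<\sqrt2\,n+1$ and Theorem~\ref{thm:Legendre} applies;
\item[(ii)] $m(m-1)>2n^2$ and $r\to\infty$, so that Section~\ref{sec:Szego} applies;
\item[(iii)] $r$ is constant, so that Theorem~\ref{thm:Hermite} applies.
\end{enumerate}
It is enough to prove the two theorems of Section~\ref{sec:Alpert} for such sequences.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
For $m>\sqrt2\,n$ we have
\[ e^{-nI(\lambda/n)}=\frac{(\lambda/2)^\lambda\,(2n+\lambda)^{(2n+\lambda)/2}}{(\lambda-n)^{\lambda-n}(\lambda+n)^{\lambda+n}(2n-\lambda)^{(2n-\lambda)/2}} . \]
Since $\Gamma(x+\frac12)\sim\sqrt{2\pi}(x/e)^x$, the second expression in \eqref{gamma} is always comparable to this, and is asymptotic to it when $r\to\infty$. Furthermore
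\[ I'(\mu)=\log\frac{2(\mu^2-1)}{\mu\sqrt{4-\mu^2}}>0\quad(\mu>\sqrt2),\qquad I(\mu)\sim\sqrt2\,(\mu-\sqrt2)^2\quad(\mu\downarrow\sqrt2). \]
In case (i) we have $\gamma\to1$, and if $m>\sqrt2\,n$ then also $nI(\lambda/n)\to0$. Cases (ii) and (iii) are Proposition~\ref{prop:rate} and Theorem~\ref{thm:Hermite}. This proves \eqref{gamma}. The remaining statements follow from the two properties of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
In case (i), $\|f_k^n-L_m\|\to0$, and it is classical that $L_m^2\,dx$ tends to the arcsine law. In case (iii), Theorem~\ref{thm:Hermite} and Plancherel's theorem show that the limit is the point mass at $0$.

In case (ii) we have $\mu\ge\sqrt2$ and $\kappa\to\mu^2/2-1$. By symmetry it suffices to find the limit of $g^2\,dx$. For real $\sigma$, Parseval's formula gives
\begin{equation}\label{char}
\int_0^1g(x)^2x^{i\sigma}\,dx=\frac1{2\pi}\int_{-\infty}^\infty\M g(it+i\sigma)\,\overline{\M g(it)}\,dt .
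\end{equation}
By Theorem~\ref{thm:Szego} we may replace $\M g$ by $WG=e^{i\vartheta_+}S_++e^{i\vartheta_-}S_-$. Here $e^{i\vartheta_\pm(t)}$ and $S_\pm(t)$ are the values of $W\Phi$ and $S$ on the two sides of the segment, where $v=\pm\sqrt{b^2-t^2}$, and $S_\pm=0$ for $|t|\ge b$. By \eqref{arg},
\[ \vartheta_\pm'(t)=-\sum_{j<n}\frac{\lambda_j}{t^2+\lambda_j^2}\Bigl(1-\frac v{\omega_j}\Bigr)-\sum_{j\in J}\frac{\lambda_j}{t^2+\lambda_j^2}\Bigl(1+\frac v{\omega_j}\Bigr). \]
As functions of $\lambda_j\in[0,\infty)$, the summands have supremum and total variation $O(1/|t|)$. Replacing the sums by $\int_0^n$ and $\frac12\int_0^\lambda$ gives
\begin{equation}\label{phase}
\vartheta_\pm'(t)=\log X(v)+O(1/|t|),\qquad X(v)=\frac{b+v}{A+v}\sqrt{\frac{b-v}{B-v}} .
\end{equation}

Suppose first that $\mu=\sqrt2$, so that $b/n\to\infty$, and put $t=\lambda\tau$. Then $\sqrt\lambda\,S_+\to\sqrt2/(1+i\tau)$ pointwise. The limit has norm one in $L^2(d\tau/2\pi)$, and the squared norms of $\sqrt\lambda\,S_\pm$ add up to one. So the convergence holds in $L^2$, and $\sqrt\lambda\,S_-\to0$. By \eqref{phase}, $\vartheta_+'\to\log(|\tau|/\sqrt{1+\tau^2})$ locally uniformly for $\tau\ne0$. Thus \eqref{char} tends to
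\[ \frac1\pi\int_{-\infty}^\infty\Bigl(\frac{|\tau|}{\sqrt{1+\tau^2}}\Bigr)^{i\sigma}\frac{d\tau}{1+\tau^2}=\frac2\pi\int_0^1\frac{y^{i\sigma}\,dy}{\sqrt{1-y^2}}, \]
and L\'evy's continuity theorem, applied to $\log x$, gives the result.

Now let $\mu>\sqrt2$ and put $t=b\tau$. The ratios $b/A$ and $b/B$ tend to the limits in $[0,1)$ given by \eqref{ratios}, and $1/u_m$ has a limit in $[0,1)$. Hence $\sqrt b\,S_\pm$ converge in $L^2(d\tau)$ to functions $S_\pm^*$. Also $X(\pm b\sqrt{1-\tau^2})/X(0)$ converge to positive real-analytic functions $X_\pm(\tau)$, locally uniformly for $0<|\tau|<1$. Since $b\to\infty$, \eqref{phase} gives
\begin{equation}\label{charlimit}
X(0)^{-i\sigma}\int_0^1g^2x^{i\sigma}\,dx=\frac1{2\pi}\sum_\pm\int_{-1}^1X_\pm^{i\sigma}|S_\pm^*|^2\,d\tau+\text{cross terms}+o(1).
\end{equation}
The cross terms have the form $\int e^{\pm i(\vartheta_+-\vartheta_-)(b\tau)}H(\tau)\,d\tau$ with a fixed $H\in L^1(-1,1)$. The derivative $(\vartheta_+-\vartheta_-)'(b\tau)$ tends locally uniformly to $D=\log(X_+/X_-)$. This function is unbounded on both sides of $0$, so its zeros are isolated. If $H=D\varphi$, with $\varphi$ smooth and compactly supported in $0<|\tau|<1$, an integration by parts shows that the integral tends to zero. Such $H$ are dense in $L^1$, so the cross terms tend to zero.

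By \eqref{charlimit} and L\'evy's theorem, $x/X(0)$ has the same limit law under $g^2\,dx$ as $X(b\cos\theta)/X(0)$ has under $\varpi$. If $\mu=2$, then $X(0)\to0$, and the limit of $g^2\,dx$ is the point mass at $0$. If $\mu<2$, then $A/b\to\alpha=\mu^2/(4-\mu^2)$ and $B/b\to2\alpha-1$. The substitution
\[ \tan\frac\theta2=\sqrt{\frac{\alpha-1}\alpha}\,\frac y{\sqrt{1-y^2}} \]
turns the limit of $\varpi$ into $dy/(\pi\sqrt{1-y^2})$, and the limit of $X(b\cos\theta)$ into
\[ \frac{2\sqrt\alpha\,|y|(1-y^2)}{\alpha(\alpha+1)-(3\alpha-1)y^2}=|T_\mu(y)| . \]
The function $T_\mu$ vanishes at $0$ and $1$, and its only critical point in between is $y=(\mu^2-1)^{-1/2}$. Its value there is the stated endpoint of the support.
\end{proof}

\end{document}
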